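\documentclass[reprint,aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Membrane paradigm of the dynamical black bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The membrane paradigm of black bottles has been worked out for the static solution, whose horizon fluid neither shears nor expands. In this paper, it is extended to an infinite-dimensional family of exact time-dependent bottles in anti-de Sitter spacetime. They are static in the remote past, are deformed in vacuum towards an arbitrary axisymmetric profile, and are brought back to rest by null dust. The fluid quantities are obtained in closed form at any distance from the horizon. They obey exact fluid equations, with two redshift terms that vanish on a static horizon. We prove that the event horizon is smooth and that the near-horizon limit exists, both for weak deformations and, at high temperature, for deformations of any size. Towards the past, the fluid approaches equilibrium like $e^{3v/8}$ in the advanced time $v$, up to an arbitrarily small loss in the exponent. This exponent does not depend on the parameter of the bottle, and we prove that it is optimal for the shear.
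\end{abstract}

\maketitle

\section{Introduction}\label{sect-intro}
For an observer who stays outside a black hole, the interior can be traded for a viscous membrane. In this description, the Einstein equations projected on a stretched horizon become a continuity equation and a Navier-Stokes equation \cite{Damour,Price,Parikh}. The general formalism is now well understood. The membrane stress tensor is the Brown-York tensor \cite{Brown}, its null limit describes a Carrollian fluid \cite{Donnay,Chandra}, and its conservation laws have been formulated on arbitrary stretched horizons \cite{Freidel}. These laws hold once a spacetime and its horizon are given. They do not supply a horizon on which the fluid moves, and such motion is usually studied in perturbation theory \cite{Price,Redondo}.

In anti-de Sitter (AdS) spacetime, Chen and Teo found horizons of finite area with an infinitely long neck, the black bottles \cite{Chen}. In reference \cite{Li}, Li and Wang built the membrane paradigm of the static bottle. They showed that the stress tensor is unaffected by the acceleration of the normal vector, and checked the fluid equations in the near-horizon limit. A similar analysis was later made for the Kerr black hole \cite{Arslanaliev}. On a static horizon, however, the energy density, momentum density, shear and expansion all vanish, so the fluid equations say only that the pressure is uniform.

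To set the fluid in motion, we will use the Robinson-Trautman (RT) metrics \cite{RT}. Their vacuum equation is the two-dimensional Calabi flow \cite{Tod}. On a sphere, its solutions exist globally and converge exponentially \cite{Chrusciel,Bicak}. With conical singularities, the C-metric was proposed as the end state \cite{Hoenselaers}. The RT metrics have also been studied with null dust \cite{Podolsky} and in holography \cite{Freitas,Bakas}. The work closest to ours is reference \cite{Diaz}, which computes the fluid on prescribed null screens in spherical RT spacetimes, but does not construct the event horizon. None of these results covers a horizon with an infinite neck.

In the present paper, we construct dynamical black bottles, prove that they have smooth event horizons when they are weakly deformed or hot, and determine their membrane fluid. The construction is fully nonlinear, and it contains the fluid quantities of reference \cite{Li} as the static case. We also find the exact exponents that govern the approach to equilibrium. Unlike on a sphere, they depend on how much weight is given to the far end of the neck.

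The plan of the paper is the following. Section \ref{sect-rev} recalls the fluid equations at a finite distance from the horizon. Section \ref{sect-dyn} presents the dynamical bottles, whose vacuum evolution is described by theorem \ref{thm-flow}. In section \ref{sect-mem}, we split the spacetime in subsection \ref{subsect-split} and compute the fluid quantities in subsection \ref{subsect-quant}. Our main result, theorem \ref{thm-hor}, is stated in subsection \ref{subsect-hor}, and the fluid equations are discussed in subsection \ref{subsect-flueq}. Section \ref{sect-con} sums up the results and their limitations. The two theorems are proved in appendices \ref{app-flow} and \ref{app-hor}.

\section{Review of membrane paradigm}\label{sect-rev}
The material in this section is standard \cite{Price,Brown,Freidel}. We keep every term, because the near-horizon limit will be taken only at the end.

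Let $\mathcal{S}$ be a timelike hypersurface with outward unit normal $n^a$, induced metric $h_{ab}$ and extrinsic curvature $K_{ab}=h_b^{~d}\nabla_dn_a$. Its stress tensor is
\begin{equation}\label{teh}
t_{ab}=\frac{1}{8\pi G}(Kh_{ab}-K_{ab}).
\end{equation}
By the Codazzi and Einstein equations, the divergence of $t_{ab}$ on $\mathcal{S}$ equals $-T_{ac}n^ah^c_{~b}$. Here $T_{ab}$ is the stress tensor of matter, and the cosmological term drops out. Nothing is assumed about the acceleration of $n^a$.

Slice $\mathcal{S}$ by a time function $v$,
\begin{equation}
h_{ab}dx^adx^b=-\alpha^2dv^2+\gamma_{AB}(dx^A+B^Adv)(dx^B+B^Bdv).
\end{equation}
The fluid moves along $l=\partial_v-B^A\partial_A=\alpha u$, where $u^a$ is a unit vector. Its rate of strain is $k_{AB}=\frac12\mathcal{L}_l\gamma_{AB}$, with trace $\Theta$. Write $\alpha K_{AB}=\sigma_{AB}+\frac12\theta\gamma_{AB}$ with $\sigma_{AB}$ traceless. Then
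\begin{equation}
t_{ab}=\frac{1}{\alpha}(\rho u_au_b+\Sigma_{ab})+\pi_au_b+u_a\pi_b,\qquad \Sigma_{AB}=(p-\zeta\theta)\gamma_{AB}-2\eta\sigma_{AB},
\end{equation}
where
\begin{equation}\label{dict}
\rho=-\frac{\theta}{8\pi G},\qquad p=-\frac{\alpha K_{ab}u^au^b}{8\pi G},\qquad \pi_A=\frac{K_{Ab}u^b}{8\pi G},\qquad \eta=-\zeta=\frac{1}{16\pi G}.
\end{equation}
Projecting the divergence of $t_{ab}$ along $u^a$ and along the slices, one gets
\begin{eqnarray}
\mathcal{L}_l\rho+\Theta\rho+\Sigma^{AB}k_{AB}+(\alpha^2\pi^A)_{||A}&=&\rho\,\mathcal{L}_l\ln\alpha+\alpha T_{ab}n^al^b,\label{Ray}\\
\mathcal{L}_l\pi_A+\Theta\pi_A+\Sigma^B_{~A||B}&=&-\rho\,(\ln\alpha)_{||A}-\alpha T_{ab}n^a\gamma^b_{~A},\label{NS}
\end{eqnarray}
where $||A$ is the covariant derivative of $\gamma_{AB}$. These are the exact continuity and Navier-Stokes equations. We refer to the terms with $\ln\alpha$ as redshift terms.

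\section{Dynamical black bottle}\label{sect-dyn}
In ingoing Eddington-Finkelstein coordinates, the static bottle \cite{Chen} is
\begin{eqnarray}\label{static}
\nonumber&&ds^2=\Omega^2\left[Q(y)dv^2+2dvdy+\frac{dx^2}{P_0(x)}+P_0(x)d\phi^2\right],\qquad\Omega=\frac{\sqrt2L}{x-y},\\
&&P_0(x)=(1-x)(1+x)^2,\qquad Q(y)=P_0(y)-(1-b),\qquad 2L^2=\ell^2(1-b).
\end{eqnarray}
Here $\Lambda=-3/\ell^2$, $b<-5/27$, $y<x$ and $-1<x\leq1$, and $\phi$ has period $\pi$. The pole is at $x=1$ and the neck is at $x\to-1$. The horizon lies at the real root $y_1<-5/3$ of $Q$. Its surface gravity with respect to $\partial_v$ is
\begin{equation}\label{kappa}
\kappa=\frac12(3y_1-1)(y_1+1),\qquad \kappa>2,\qquad\kappa>\frac12y_1^2.
\end{equation}
The bottle becomes hot as $b\to-\infty$.

We start from the ingoing RT metrics, see equations (1), (2) and (30) of reference \cite{Podolsky}. Let $\hat g$ be a two-metric with $\partial_u\hat g=-\omega\hat g$, Gaussian curvature $\mathcal{K}$ and Laplacian $\hat\Delta$, and let $m=m(u)$. Then the Einstein equations are solved by
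\begin{equation}\label{RT}
ds^2=-\left(\mathcal{K}+\omega r-\frac{2m}{r}+\frac{r^2}{\ell^2}\right)du^2+2dudr+r^2\hat g,\qquad
T_{ab}=\frac{4\partial_um+\hat\Delta\mathcal{K}-6m\omega}{16\pi Gr^2}\,\partial_au\,\partial_bu.
\end{equation}
Now let $b$ and $L$ depend on $v$ at fixed $\ell$, and put
\begin{equation}
2m=\sqrt2L,\qquad du=\sqrt2L\,dv,\qquad r=\Omega,\qquad \hat g=\frac{[dx+(P+U)dv]^2}{P}+Pd\phi^2.
\end{equation}
The functions $P$ and $U$ depend on $(v,x)$, and a prime will denote $\partial_x$. We require
\begin{equation}\label{closed}
\partial_v(1/P)=(U/P)'.
\end{equation}
Then $[dx+(P+U)dv]/P$ is the differential of a coordinate $\varsigma$, and $\hat g=P(d\varsigma^2+d\phi^2)$. It follows that $\omega=(P+U)'/(\sqrt2L)$, $\mathcal{K}=-P''/2$ and $\hat\Delta\mathcal{K}=(P\mathcal{K}')'$. With the notation
\begin{equation}
\Phi=P-P_0,\qquad \varpi=\partial_v\ln(1-b),\qquad D=U+\frac16P\Phi''',
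\end{equation}
the solution \eqref{RT} turns into
\begin{eqnarray}
ds^2&=&\Omega^2\left[\mathcal{Q}\,dv^2+2dvdy+\frac{(dx+Udv)^2}{P}+Pd\phi^2\right],\label{metric}\\
\mathcal{Q}&=&Q(y)+\Phi+2U-(x-y)(\Phi'+U'-\varpi)+\frac12(x-y)^2\Phi'',\label{calQ}\\
T_{ab}&=&\frac{(x-y)^2}{16\pi G}\,\mu\,\partial_av\,\partial_bv,\qquad\mu=\varpi-3D'.\label{dust}
\end{eqnarray}
For any $P(v,x)$, we solve equation \eqref{closed} by
\begin{equation}\label{D}
D=P\int_x^1\left(\frac{\partial_vP}{P^2}-\frac16P''''\right)dx.
\end{equation}
In particular, $D=0$ and the spacetime is vacuum when $b$ is constant and
\begin{equation}\label{flow}
\partial_vP=\frac16P^2P''''.
\end{equation}
This is the Calabi flow, run backward, in the momentum coordinate used in references \cite{Guan,Szekelyhidi}. The static bottle is its fixed point $P=P_0$.

To specify the boundary conditions, we write
\begin{equation}
\Phi=(1-x^2)^2q,\qquad w=\frac{P}{P_0}=1+(1-x)q,\qquad s=\ln\frac{2}{1+x}.
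\end{equation}
A profile $P$ is called \emph{admissible} if $q$ is smooth on $(-1,1]$, $w>0$, and $q$ and all its $s$-derivatives are square integrable over $s\geq1$. Thus the pole is regular and the neck is asymptotic to the static one. No smallness is required.

It is convenient to regard functions of $x$ as radial functions on the auxiliary manifold
\begin{equation}\label{M}
M=\left(\mathbb{R}^6,\ \frac{dx^2}{P_0}+(1-x)d\Omega_5^2\right),
\end{equation}
where $d\Omega_5^2$ is the unit five-sphere. This metric is smooth at $x=1$ and asymptotically cylindrical. From now on, $\nabla^k$ acting on such functions and the norms $C^k$, $H^k$ refer to $M$. Along the neck they are equivalent to the ordinary ones in the variable $s$.

Like the event horizon itself, equation \eqref{flow} is determined by final data. Define
\begin{equation}\label{rates}
\lambda_\beta=\frac23\beta(1-\beta)(2-\beta)(1+\beta),\qquad0\leq\beta\leq\frac12,
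\end{equation}
which increases from $\lambda_0=0$ to $\lambda_{1/2}=3/8$.

\begin{theorem}\label{thm-flow}
For every admissible profile at $v=0$, equation \eqref{flow} has a unique admissible solution on $-\infty<v\leq0$. The ratio $w$ is bounded away from zero, and $q\to0$ in every $C^k$ as $v\to-\infty$. For $0<\beta\leq1/2$, $\lambda<\lambda_\beta$ and all $k$,
\begin{equation}\label{upper}
\sup_x\,(1+x)^\beta|\nabla^kq|=O(e^{\lambda v}).
\end{equation}
If the final profile satisfies $P\leq P_0$ and $P\not\equiv P_0$, the exponents are exact:
\begin{equation}\label{exact}
\lim_{v\to-\infty}\frac1v\ln\sup_x\,(1+x)^\beta|w-1|=\lambda_\beta,\qquad0\leq\beta\leq\frac12.
\end{equation}
\end{theorem}

The proof is given in appendix \ref{app-flow}. Since $\lambda_0=0$, the convergence is exponential at each fixed $x$, but in general slower than any exponential when measured uniformly along the neck.

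An event horizon needs a future, which we supply by switching the deformation off. Let $P_{\rm vac}$ be a solution from theorem \ref{thm-flow}. Let $\chi(v)$ be a smooth function that falls from $1$ to $0$ in a compact interval of negative $v$, and set
\begin{equation}
P=P_0+\chi\,(P_{\rm vac}-P_0).
\end{equation}
This profile is admissible. The function $D$ vanishes outside the interval, and $D'$ is bounded inside it, as shown in appendix \ref{app-hor}. Choose a smooth $\varpi(v)\geq3\sup_x|D'|$ of compact support, and an initial value $b<-5/27$. Then $\mu\geq0$, so the matter is null dust of nonnegative density. We call the resulting spacetime a \emph{dynamical black bottle}. It is an exact vacuum solution before some time $v_0$, and an exact static bottle at late times. The quantities $y_1$ and $\kappa$ are evaluated with $b(v)$, which is nonincreasing.

\section{Membrane paradigm of dynamical black bottle}\label{sect-mem}
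\subsection{The $2+1+1$ split}\label{subsect-split}
Consider any axisymmetric hypersurface $y=Y(v,x)$. Using $\epsilon=y-Y$ as a coordinate, we can rewrite metric \eqref{metric} as
\begin{eqnarray}\label{split}
\nonumber&&ds^2=\Omega^2\left[-Adv^2+2dvd\epsilon+\frac{(dx+Bdv)^2}{P}+Pd\phi^2\right],\\
&&A=-\mathcal{Q}-2\partial_vY+2UY'+PY'^2,\qquad B=U+PY'.
\end{eqnarray}
In this section, derivatives with respect to $v$ and $x$ are taken at fixed $\epsilon$. A surface of constant $\epsilon$ is timelike if $A>0$ and null if $A=0$. In the timelike case,
\begin{equation}
\alpha=\Omega\sqrt A,\qquad \alpha u=l=\partial_v-B\partial_x,\qquad \alpha n=l+A\partial_\epsilon,\qquad\gamma_{AB}dx^Adx^B=\Omega^2\left(\frac{dx^2}{P}+Pd\phi^2\right).
\end{equation}
Both $\alpha u$ and $\alpha n$ tend to $l$ as $A\to0$. The acceleration of the normal is the tangential gradient of $\ln(\sqrt A/\Omega)$. For the static bottle with constant $Y$ it reduces to $dx/(x-y)$, the value found in reference \cite{Li}.

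\subsection{Fluid quantities}\label{subsect-quant}
The extrinsic curvature is the pullback of $\frac12\mathcal{L}_ng_{ab}$. Put $e=dx+Bdv$, so that $\mathcal{L}_le=-B'e$. Using $\partial_\epsilon A=-\partial_y\mathcal{Q}$, we find
\begin{eqnarray}
\nonumber\frac{\alpha}{\Omega^2}K_{ab}dx^adx^b&=&\left(\mathcal{L}_l\ln\Omega+\frac{A}{x-y}\right)\left(-Adv^2+\frac{e^2}{P}+Pd\phi^2\right)+\frac12(\mathcal{L}_lA+A\partial_y\mathcal{Q})dv^2+A'e\,dv\\
&&-\left(B'+\frac12\mathcal{L}_l\ln P\right)\frac{e^2}{P}+\frac12(\mathcal{L}_l\ln P)Pd\phi^2.
\end{eqnarray}
The traceless spatial part simplifies because of equation \eqref{closed},
\begin{equation}
B'+\mathcal{L}_l\ln P=\frac{\partial_vP}{P}+P\left(\frac BP\right)'=PY''.
\end{equation}
With $\Theta=2\mathcal{L}_l\ln\Omega-B'$, the dictionary \eqref{dict} now gives
\begin{eqnarray}\label{fluqn}
\nonumber&&\mathrm{Expansion:~}\theta=\Theta+\frac{2A}{x-y},\\
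\nonumber&&\mathrm{Shear:~}\sigma^\phi_{~\phi}=-\sigma^x_{~x}=\sigma=\frac12PY'',\\
\nonumber&&\mathrm{Energy~density:~}\rho=-\frac{\theta}{8\pi G},\\
\nonumber&&\mathrm{Pressure:~}p=\frac{1}{8\pi G}\left(-\frac12\partial_y\mathcal{Q}+\mathcal{L}_l\ln\frac{\Omega}{\sqrt A}+\frac{A}{x-y}\right),\\
&&\mathrm{Momentum~density:~}\pi_x=\frac{A'}{16\pi GA},\qquad\pi_\phi=0.
\end{eqnarray}
These expressions are exact. The tensor $\sigma_{AB}$ coincides with the traceless part of $k_{AB}$. Hence the shear stress obeys Newton's law of viscosity at every distance from the horizon.

For the static bottle with constant $Y$, we have $A=-Q$ and $B=0$. Then $\sigma=\pi_x=0$, $\theta=-2Q/(x-y)$ and $8\pi Gp=-\frac12\partial_yQ-Q/(x-y)$. These are the results of reference \cite{Li} multiplied by $2L$, since the generator used there is $\partial_v/(2L)$.

\subsection{Event horizon and surface gravity}\label{subsect-hor}
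The event horizon is the boundary of the past of the final static exterior. If it is a graph $y=Y(v,x)$, then $A=0$ on it, that is,
\begin{equation}\label{HJ}
\partial_vY=UY'+\frac12PY'^2-\frac12\mathcal{Q}(v,x,Y).
\end{equation}
This equation must be solved backward from $Y=y_1$ at late times. Its solution could develop caustics, and the main issue is to exclude them.

Suppose that $Y$ is smooth and that $\hat\kappa=-\frac12\partial_y\mathcal{Q}|_{y=Y}$ is positive. On the stretched horizon $y=Y+\epsilon$, we have $A=2\hat\kappa\epsilon+O(\epsilon^2)$, and $A/\epsilon$ is a polynomial in $\epsilon$. All the quantities \eqref{fluqn} therefore converge as $\epsilon\to0$. Their limits are
\begin{equation}\label{limit}
\theta=\Theta,\qquad\sigma=\frac12PY'',\qquad p=\frac{1}{8\pi G}\left(\hat\kappa+\mathcal{L}_l\ln\frac{\Omega}{\sqrt{\hat\kappa}}\right),\qquad\pi_x=\frac{\hat\kappa'}{16\pi G\hat\kappa},
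\end{equation}
and $d\ln\alpha\to d\ln(\Omega\sqrt{\hat\kappa})$. In the bracketed metric of equation \eqref{split}, $l$ is the gradient of $\epsilon$ on the horizon, with inaffinity $\frac12\partial_\epsilon A=\hat\kappa$. Restoring $\Omega$, we obtain the surface gravity
\begin{equation}
g_{\mathcal H}=\hat\kappa+2\mathcal{L}_l\ln\Omega=8\pi Gp+\mathcal{L}_l\ln\alpha.
\end{equation}

Let us measure the departure from equilibrium by
\begin{equation}
\delta(v)=\|q\|_{C^{10}}+\|\partial_vq\|_{C^{10}}+\varpi,\qquad\delta_*=\sup_v\frac{\delta(v)}{|y_1(v)|}.
\end{equation}

\begin{theorem}\label{thm-hor}
There are constants $c,C>0$, depending only on upper bounds for $\delta$ and $1/w$, such that every dynamical black bottle with $\delta_*\leq c$ has the following properties.
\begin{enumerate}
\item[(i)] The event horizon is a smooth graph for all $v$, with $\hat\kappa\geq\kappa/2$ and
\begin{equation}\label{Ybound}
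\left\|Y-y_1-\tfrac16\Phi''\right\|_{C^2}\leq C\delta_*.
\end{equation}
The near-horizon limit of the membrane exists and is given by equation \eqref{limit}.
\item[(ii)] For $0<\beta\leq1/2$ and $\lambda<\lambda_\beta$, the horizon fluid satisfies
\begin{equation}
\sup_x\,(1+x)^\beta\left(|\theta|+|\sigma|+8\pi G|\pi|+|8\pi Gp-\kappa|\right)=O(e^{\lambda v})\qquad\mathrm{as}~v\to-\infty,
\end{equation}
where $|\pi|$ is the norm of $\pi_A$.
\item[(iii)] If $P_{\rm vac}\leq P_0$ and $P_{\rm vac}\not\equiv P_0$ at $v=0$, then
\begin{equation}\label{shearrate}
\lim_{v\to-\infty}\frac1v\ln\sup_x\sqrt{1+x}\,|\sigma|=\frac38.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is given in appendix \ref{app-hor}. Every solution of theorem \ref{thm-flow} meets the hypothesis in two ways.

First, fix any initial $b<-5/27$, and switch the deformation off during a unit interval at a sufficiently early time. By theorem \ref{thm-flow}, $\delta$ can then be made as small as we wish.

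Second, fix any $\chi$ and $\varpi$ as in section \ref{sect-dyn}, and take the initial $b$ sufficiently negative. Neither $P$ nor $D$ depends on $b$, so $\delta_*$ is of order $1/|y_1|$, with $y_1$ its initial value. The deformation may now be arbitrarily large. In the vacuum era, equations \eqref{flow}, \eqref{limit} and \eqref{Ybound} give
\begin{equation}
\sigma=\frac1{12}PP''''+O(|y_1|^{-1})=\frac{\partial_vP}{2P}+O(|y_1|^{-1}),\qquad B=O(|y_1|^{-1}).
\end{equation}
Thus the fluid elements of a hot bottle stay at almost fixed $x$, while they are sheared by a finite amount.

The exponent in equation \eqref{shearrate} is smaller than $\kappa$. The teleological response to the later dust falls off like $e^{\kappa v}$, so the early shear is caused by the vacuum gravitational field.

\subsection{Fluid equations}\label{subsect-flueq}
Since metric \eqref{metric} solves the Einstein equations, the quantities \eqref{fluqn} satisfy equations \eqref{Ray} and \eqref{NS} on every stretched horizon. The dust supplies the energy flux $T_{vv}=(x-y)^2\mu/(16\pi G)$ and no transverse momentum. Under the hypothesis of theorem \ref{thm-hor}, we can let $\epsilon\to0$ term by term, with the result
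\begin{eqnarray}
\mathcal{L}_l\rho+\theta\rho&=&-p\theta+2\eta\sigma_{AB}\sigma^{AB}+\zeta\theta^2+T_{vv}+\rho\,\mathcal{L}_l\ln(\Omega\sqrt{\hat\kappa}),\label{RayH}\\
\mathcal{L}_l\pi_A+\theta\pi_A&=&-p_{||A}+2(\eta\sigma^B_{~A})_{||B}+(\zeta\theta)_{||A}-\rho\,[\ln(\Omega\sqrt{\hat\kappa})]_{||A}.\label{NSH}
\end{eqnarray}
They differ from the equations checked in reference \cite{Li} by the last terms.

On a static horizon these terms vanish because $\rho=0$. At a finite distance from it, the redshift force in equation \eqref{NS} is $Q/[4\pi G(x-y)^2]$. After division by $2L$, this is precisely the remainder left in the Navier-Stokes equation of reference \cite{Li}. The remainder in the continuity equation there comes from using $\theta$ in place of $\Theta$. Both remainders are therefore accounted for exactly.

On a dynamical horizon the redshift force survives. Equation \eqref{RayH} is the Raychaudhuri equation
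\begin{equation}
\mathcal{L}_l\theta=g_{\mathcal H}\theta-\frac12\theta^2-2\sigma^2-8\pi GT_{vv},
\end{equation}
and $\theta=0$ at late times. If $\mu>0$ on some slice, it follows that $\theta>0$ at all earlier times. Moreover, at fixed $x$, the derivative $[\ln(\Omega\sqrt{\hat\kappa})]'$ tends to $-1/(x-y_1)\neq0$ as $v\to-\infty$. The last term of equation \eqref{NSH} is then nonzero at early times. It can be absorbed by replacing $p$ with $g_{\mathcal H}/(8\pi G)$ and $\pi_A$ with $\pi_A-(\ln\alpha)_{||A}/(8\pi G)$, which leads to the variables of Damour \cite{Damour}.

\section{Conclusion}\label{sect-con}
We have extended the membrane paradigm from the static black bottle to a family of dynamical bottles labeled by an arbitrary function. The fluid quantities \eqref{fluqn} and the fluid equations are exact at any distance from the horizon. For weak deformations, and for arbitrary deformations of a hot bottle, the event horizon is smooth along its whole infinite neck and carries a moving fluid. The approach to equilibrium is governed by the exponents \eqref{rates}, and the largest of them, $3/8$, is attained by the shear.

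The results have several limitations. The bottles are axisymmetric and do not rotate. As in other RT spacetimes in AdS \cite{Freitas,Bakas}, the boundary metric depends on time, so theorem \ref{thm-flow} is not a statement about stability under reflecting boundary conditions. For large deformations of a cold bottle, the spacetime exists and equation \eqref{fluqn} holds on any timelike graph, but we have not excluded caustics on the event horizon. Finally, we have not compared the membrane viscosities with those of a dual field theory, a question raised in reference \cite{Li}. The exact solutions found here may be a useful setting for that comparison.

\appendix

\section{On the vacuum evolution}\label{app-flow}
In this appendix we prove theorem \ref{thm-flow}. We put $\tau=-v/6$ and $z=1+x$, so that $\partial_\tau P=-P^2\Phi''''$. The letter $C$ denotes constants that may depend on the data but not on $\tau$.

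\subsection{Local theory}
Introduce the operator
\begin{equation}
\mathcal{N}=P_0\partial_x^2-P_0'\partial_x+\frac12P_0''.
\end{equation}
Since $P_0$ is cubic, a direct expansion gives
\begin{equation}\label{square}
\mathcal{N}^2=P_0^2\partial_x^4+\frac14P_0''^2-\frac12P_0'P_0'''=P_0^2\partial_x^4+4.
\end{equation}
For $\Phi=(1-x^2)^2q$, one has $\mathcal{N}\Phi=(1-x^2)^2\tilde{\mathcal{N}}q$, where
\begin{equation}\label{Nq}
\tilde{\mathcal{N}}=z^2(2-z)\partial_z^2+(4z-5z^2)\partial_z-2-3z=\Delta_M+(1-x^2)\partial_x-5-3x.
\end{equation}
The vector field $(1-x^2)\partial_x$ is smooth on $M$ and bounded with all its derivatives. The flow becomes
\begin{equation}\label{qflow}
\partial_\tau q=-w^2(\tilde{\mathcal{N}}^2-4)q.
\end{equation}
This equation is uniformly parabolic on a manifold of bounded geometry, as long as $w$ is bounded above and away from zero.

We use two standard consequences of the linear Schauder and Sobolev theory \cite{Eidelman,Amann}. First, data in $\bigcap_kH^k$ with $\inf w>0$ have a unique local solution in that space. It is radial by uniqueness, and it continues as long as $1/w$ and the $H^k$ norms stay bounded. Second, suppose that $w$, $1/w$ and $\|q\|_{L^2}$ are bounded and that $w$ is uniformly H\"older continuous in space and time. Then interior estimates and bootstrapping give, for each fixed $\tau_0>0$ and all $\tau\geq\tau_0$,
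\begin{equation}\label{interior}
|\nabla^kq|(o,\tau)\leq C_k\|q\|_{L^2(B_1(o)\times[\tau-\tau_0,\tau])},\qquad o\in M,
\end{equation}
where $B_1(o)$ is the unit ball. Squaring and integrating over $o$ bounds all the $H^k$ norms. The radial volume element of $M$ is $(1-x)^2ds$, so $\|q\|_{L^2}^2$ is a constant multiple of $\int(w-1)^2ds$.

\subsection{Global bounds}
Set $F=P/z^2$, $F_0=2(1-e^{-s})$ and $f=F-F_0=\Phi/z^2$. Then $w=F/F_0$, and $f=f_s=0$ at $s=0$. The flow reads
\begin{equation}
f_\tau=-F^2\mathcal{O}f,\qquad\mathcal{O}=\partial_s^4-2\partial_s^3-\partial_s^2+2\partial_s.
\end{equation}
In the rest of this appendix, $\|\cdot\|$ is the norm of $L^2(ds)$ on the half line. We use the functionals
\begin{equation}
S_\beta=\int_0^\infty z^{2\beta}\left(\frac1w-1+\ln w\right)ds.
\end{equation}
They are weighted versions of the Mabuchi-type functional used for the Calabi flow \cite{Guan,Szekelyhidi}, and of the entropy for thin-film equations \cite{Bernis}. Since $(w-1)w_\tau/w^2=-f\mathcal{O}f$, integration by parts gives
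\begin{equation}\label{entropy}
\frac{dS_\beta}{d\tau}=-E_\beta[z^\beta f],\qquad E_\beta[\tilde f]=\|\tilde f_{ss}\|^2+[1+6\beta(1-\beta)]\|\tilde f_s\|^2+\frac32\lambda_\beta\|\tilde f\|^2.
\end{equation}
Write $E=E_0[f]=\|f_{ss}\|^2+\|f_s\|^2$. The case $\beta=0$ shows that
\begin{equation}\label{intE}
S_0(\tau)+\int_0^\tau E\,d\tau=S_0(0).
\end{equation}

The set where $w\geq2$ has measure at most $S_0(0)/(\ln2-\frac12)$, and $|f|\leq2$ outside it. Hence $\sup|f|\leq2+C\sqrt E$. Also $\sup|f_s|\leq\sqrt E$, and therefore
\begin{equation}
\Gamma\equiv\sup\,(F+|F_s|)\leq C(1+\sqrt E).
\end{equation}
Let $R=\|F\mathcal{O}f\|$ and $J=\|Ff_{sss}\|$. Integration by parts yields
\begin{eqnarray}
\frac{dE}{d\tau}&=&2\int f_\tau(\mathcal{O}f+2f_{sss}-2f_s)ds\leq-2R^2+4R\,(J+\Gamma\sqrt E),\\
J^2&=&-\int F^2f_{ss}f_{ssss}ds-2\int FF_sf_{ss}f_{sss}ds\leq\Gamma\sqrt E\,(R+4J+3\Gamma\sqrt E).
\end{eqnarray}
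In the second line we used $f_{ssss}=\mathcal{O}f+2f_{sss}+f_{ss}-2f_s$. That line implies $J^2\leq2\Gamma\sqrt E\,R+22\Gamma^2E$. Inserting this in the first line and using Young's inequality, we get
\begin{equation}\label{dE}
\frac{dE}{d\tau}+R^2\leq C\Gamma^2E\leq C(1+E)E.
\end{equation}
Thus $d\ln(1+E)/d\tau\leq CE$. By equation \eqref{intE}, both $E$ and $\int R^2d\tau$ are bounded uniformly in time.

It follows that $f$ is bounded in $C^{1,1/2}$. Since $f$ vanishes at $s=0$, where $F_0$ has a simple zero, $w=1+f/F_0$ is bounded in $C^{1/2}$. Moreover $|w-1|\leq C\sqrt{sE}$ for $s\leq1$. So $w\geq1/2$ on a fixed interval $[0,s_0]$, and $|w_s|\leq C$ beyond it. If $w$ takes a value $w_*<1/2$ at some point, then $w\leq w_*+Cs'$ at a distance $s'$ to its right. Using $1/w+\ln w\geq1/(2w)$, we find
\begin{equation}
S_0(0)\geq\frac{1}{2C}\ln\left(1+\frac{C}{w_*}\right)-1.
\end{equation}
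Therefore $w$ is bounded away from zero, and then $\|w-1\|^2\leq CS_0(0)$.

For continuity in time, note that $\|w_\tau\|=\|wF\mathcal{O}f\|\leq CR$. Averaging over an $s$-interval of length $h$ gives
\begin{equation}
|w(s,\tau)-w(s,\tau')|\leq Ch^{1/2}+Ch^{-1/2}|\tau-\tau'|^{1/2}.
\end{equation}
The choice $h=|\tau-\tau'|^{1/2}$ gives H\"older continuity with exponent $1/4$. As $s$ is a Lipschitz function on $M$, the estimate \eqref{interior} applies. The solution is therefore global, with all $H^k$ norms bounded.

Equations \eqref{intE} and \eqref{dE} show that $E$ is integrable and that $dE/d\tau$ is bounded above. Hence $E\to0$. Since $\sup f^2\leq2\|f\|\sqrt E$, and $|w-1|\leq C\sqrt E$ near the pole, $w\to1$ uniformly. By equation \eqref{interior}, $q\to0$ in every $C^k$.

\subsection{Exponents}
For $0<\beta\leq1/2$, define
\begin{equation}
\psi_\beta=(1-x^2)^2\left(\frac z2\right)^{-\beta}{}_2F_1\left(1-\beta,3-\beta;3;1-\frac z2\right).
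\end{equation}
The series has positive coefficients, so $\psi_\beta>0$ on $(-1,1)$. The eigenvalue equation of the operator \eqref{Nq} is hypergeometric, and this is its solution regular at the pole:
\begin{equation}\label{eigen}
\mathcal{N}\psi_\beta=-2[1+\beta(1-\beta)]\psi_\beta,\qquad P_0^2\psi_\beta''''=6\lambda_\beta\psi_\beta.
\end{equation}
As $z\to0$, the function $\psi_\beta$ and its $s$-derivatives are $O(z^{1+\beta}(1+s))$.

The operator $\mathcal{N}=P_0^2\partial_xP_0^{-1}\partial_x+\frac12P_0''$ is symmetric for the measure $dx/P_0^2$. For any $\Psi$ of compact support in $(-1,1)$, the substitution of $\psi=\psi_{1/2}$ gives
\begin{equation}
-\int\frac{\Psi\,\mathcal{N}\Psi}{P_0^2}dx=\frac52\int\frac{\Psi^2}{P_0^2}dx+\int\frac{\psi^2}{P_0}\left[\left(\frac\Psi\psi\right)'\right]^2dx\geq\frac52\int\frac{\Psi^2}{P_0^2}dx.
\end{equation}
The Cauchy-Schwarz inequality and equation \eqref{square} then imply $\int\Psi\Psi''''dx\geq\frac94\int\Psi^2P_0^{-2}dx$. With $\Psi=z^{3/2}\tilde f$, this says
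\begin{equation}
E_{1/2}[\tilde f]\geq\frac94\|\tilde f/F_0\|^2.
\end{equation}
By density it holds for all $\tilde f\in H^2(ds)$ with $\tilde f=\tilde f_s=0$ at $s=0$. Next,
\begin{equation}
\frac{\lambda_\beta}{\lambda_{1/2}}\leq4\beta(1-\beta)\leq\frac25[1+6\beta(1-\beta)]\leq1,
\end{equation}
so a comparison of coefficients shows that $E_\beta\geq(\lambda_\beta/\lambda_{1/2})E_{1/2}$. Since $w\to1$ uniformly, equation \eqref{entropy} gives
\begin{equation}
\frac{dS_\beta}{d\tau}\leq-6\lambda_\beta\|z^\beta(w-1)\|^2\leq-[12\lambda_\beta-o(1)]S_\beta.
\end{equation}
Thus $\|z^\beta(w-1)\|=O(e^{\lambda v})$ for $\lambda<\lambda_\beta$. The weight $z^\beta$ varies by a bounded factor on unit balls, so equation \eqref{interior} proves equation \eqref{upper}.

For the lower bound, consider
\begin{equation}
I_\beta=\int_{-1}^1\psi_\beta\left(\frac1P-\frac1{P_0}\right)dx.
\end{equation}
We have $\partial_\tau(1/P)=\Phi''''$. In four integrations by parts, the boundary terms vanish at the pole and are $O(z^\beta(1+s))$ at the neck. Hence
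\begin{equation}\label{dI}
\frac{dI_\beta}{d\tau}=6\lambda_\beta\int\frac{\psi_\beta\Phi}{P_0^2}dx=-6\lambda_\beta I_\beta+6\lambda_\beta\int\frac{\psi_\beta(w-1)^2}{P}dx\geq-6\lambda_\beta I_\beta.
\end{equation}
If $P\leq P_0$ and $P\not\equiv P_0$ at $v=0$, then $I_\beta(0)>0$ and
\begin{equation}\label{lower}
I_\beta\geq I_\beta(0)\,e^{\lambda_\beta v}.
\end{equation}
For $0\leq\beta'<\beta$, we also have $|I_\beta|\leq C\sup z^{\beta'}|w-1|$. Letting $\beta$ decrease to $\beta'$ and using equation \eqref{upper}, or the boundedness of $w$ when $\beta'=0$, we obtain equation \eqref{exact} for all weights below $1/2$. For the endpoint, use
\begin{equation}\label{interp}
\sup z^{\beta'}|w-1|\leq C\left(\sup z^{1/2}|w-1|\right)^{2\beta'}
\end{equation}
and let $\beta'\to1/2$. This completes the proof of theorem \ref{thm-flow}.

\section{On the event horizon}\label{app-hor}
In this appendix we prove theorem \ref{thm-hor}. In the proof of part (i), constants depend only on upper bounds for $\delta$ and $1/w$. In particular, they do not depend on $b$.

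\subsection{Existence and smoothness}
We first bound the coefficients. The integrand in equation \eqref{D} equals $z^{-2}j$, where $j=w^{-2}\partial_vq-\frac16(\tilde{\mathcal{N}}^2-4)q$. Thus $D=(1-x^2)w\tilde j$ with $\tilde j=z\int_z^2z^{-2}j\,dz$. This function obeys $|\tilde j|\leq\sup|j|$ and $z\partial_z\tilde j=\tilde j-j$, so $D'$ is bounded. Put $X=\Phi''/6$. The vector field $D\partial_x$ and the functions
\begin{equation}
\Phi,\quad\Phi',\quad U,\quad U',\quad X,\quad\partial_vX,\quad DX',\quad PX'^2=w|\nabla X|^2
\end{equation}
all have $C^2$ norm at most $C\delta$. Indeed, along the neck each $\partial_x=-z^{-1}\partial_s$ is compensated by a factor of $z$. At the pole, each $\partial_x$ costs at most two derivatives on $M$.

Write $Y=y_1+X+Z$. Since $U=D-PX'$, we have $B=D+PZ'$, and equation \eqref{HJ} becomes
\begin{equation}\label{Zeq}
-\partial_vZ+DZ'+\frac w2|\nabla Z|^2+\kappa Z=\mathcal{F},
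\end{equation}
where
\begin{eqnarray}
\nonumber\mathcal{F}&=&\partial_v(y_1+X)-DX'+\frac12PX'^2+\left[\frac32(x-Y)^2-\kappa\right]X-\frac12(1+3y_1+X+Z)(X+Z)^2\\
&&+\frac12\left[\Phi+2U-(x-Y)(\Phi'+U'-\varpi)\right].
\end{eqnarray}
The terms of order $y_1^2$ cancel in the coefficient of $X$, and $\partial_vy_1=(y_1^2-1)\varpi/(3y_1-1)$. Therefore, as long as $\|Z\|_{C^2}\leq1$,
\begin{equation}
\|\mathcal{F}\|_{C^2}\leq C|y_1|\left(\delta+\|Z\|_{C^2}^2\right).
\end{equation}

We solve equation \eqref{Zeq} backward from $Z=0$ at late times by the method of characteristics. The characteristics are the integral curves of $-l$. A smooth solution continues as long as its $C^2$ norm stays bounded. Differentiate the equation at most twice on $M$. The commutator terms, including those with the curvature of $M$, are bounded by $C(\delta+\|Z\|_{C^2}^2)$. Along each characteristic, for $k=0,1,2$,
\begin{equation}\label{char}
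-\frac{d}{dv}|\nabla^kZ|\leq-\kappa|\nabla^kZ|+C_1|y_1|\left(\delta+\|Z\|_{C^2}^2\right),
\end{equation}
where $\|Z\|_{C^2}=\max_{k\leq2}\sup|\nabla^kZ|$. Suppose that $\|Z\|_{C^2}\leq\min\{1,1/(8C_1)\}$. By equation \eqref{kappa}, the quadratic term is then at most $\frac14\kappa\|Z\|_{C^2}$. Gronwall's inequality gives
\begin{equation}\label{Zbound}
\|Z(v)\|_{C^2}\leq C_1\int_v^\infty\exp\left(-\frac34\int_v^{v'}\kappa\right)|y_1|\delta\,dv'\leq\frac83C_1\delta_*,
\end{equation}
where we used $|y_1|\delta\leq2\kappa\delta_*$. For small $c$, this is strictly stronger than the supposed bound. Hence the solution exists for all $v$ and satisfies equation \eqref{Ybound}. From equation \eqref{calQ}, $\hat\kappa=\kappa[1+O(\delta_*)]$, and also $x-Y\geq|y_1|(\frac25-C\delta_*)$. After decreasing $c$, we have $\hat\kappa\geq\kappa/2$ and $Y<x$.

It remains to identify this null hypersurface with the event horizon. For small $|\epsilon|$, the function $A$ has the sign of $\epsilon$. Surfaces of small negative $\epsilon$ are spacelike, and $\epsilon$ decreases along future causal curves that meet them. So no signal from $\epsilon<0$ reaches the final exterior. For small positive $\epsilon$, the integral curves of $l$ are timelike. They reach the final exterior, because $B\partial_x$ is a bounded vector field on $M$. Any point with larger $\epsilon$ is joined to one of these curves by a future null ray along $-\partial_y$. This proves part (i).

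\subsection{Decay of the fluid quantities}
In the vacuum era, $y_1$ and $\kappa$ are constant and $D=\varpi=0$. As $v\to-\infty$, we have $\delta\to0$, and equation \eqref{Zbound} gives $\|Z\|_{C^2}\to0$. Along a characteristic, $|d\ln z/dv|=|B|/z\leq C\|Z\|_{C^2}$.

Let $\|Z\|_\beta=\max_{k\leq2}\sup z^\beta|\nabla^kZ|$. Every term of $\mathcal{F}$ is at least linear in $q$ or quadratic in $Z$. Multiplying by $z^\beta$ in the derivation of equation \eqref{char}, and using equation \eqref{upper}, we find
\begin{equation}
-\frac{d}{dv}\left(z^\beta|\nabla^kZ|\right)\leq-\kappa z^\beta|\nabla^kZ|+o(1)\|Z\|_\beta+Ce^{\lambda v},\qquad\lambda<\lambda_\beta.
\end{equation}
Since $\kappa>2>\lambda$, it follows that $\|Z\|_\beta=O(e^{\lambda v})$.

Time derivatives can be eliminated from equation \eqref{limit} by equations \eqref{flow} and \eqref{HJ}. Then $|\theta|$, $|\sigma|$, $|\pi|$ and $|8\pi Gp-\kappa|$ are bounded by a constant times the local $C^2$ norm of $Z$ plus a local $C^k$ norm of $q$, for a fixed $k$. This proves part (ii).

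\subsection{Optimality for the shear}
In the vacuum era, put $\hat Y=Y-y_1$ and $U_0=-P_0\Phi'''/6$. Equation \eqref{HJ} takes the form
\begin{equation}\label{lin}
\partial_v\hat Y-\kappa\hat Y=-\frac12\mathcal{Q}_1+\mathcal{R},\qquad
\mathcal{Q}_1=\Phi+2U_0-(x-y_1)(\Phi'+U_0')+\frac12(x-y_1)^2\Phi''.
\end{equation}
The remainder $\mathcal{R}$ is at least quadratic in $\hat Y$, $\nabla\hat Y$, $q$ and derivatives of $q$. We apply the preceding estimates with $\beta=1/5$, for which $\lambda_\beta=144/625>11/50$. They give
\begin{equation}\label{rem}
|\mathcal{R}|+(w-1)^2\leq Cz^{-2/5}e^{11v/25}.
\end{equation}
The linear term factorizes after two differentiations:
\begin{eqnarray}
\nonumber\frac{\mathcal{Q}_1''}{x-y_1}&=&\frac16\left(P_0\Phi^{(6)}+3P_0'\Phi^{(5)}+3P_0''\Phi^{(4)}\right)+\frac12(x-y_1)\Phi^{(4)}\\
&=&\frac{1}{6P_0^2}(\mathcal{N}-1-3y_1)(\mathcal{N}^2-4)\Phi.\label{factor}
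\end{eqnarray}

With $\psi=\psi_{1/2}$, define
\begin{equation}
H(v)=\int_{-1}^1\frac{2\psi\,\sigma}{(x-y_1)P}dx=\int_{-1}^1\frac{\psi\,\hat Y''}{x-y_1}dx=\int_{-1}^1\left(\frac{\psi}{x-y_1}\right)''\hat Y\,dx.
\end{equation}
The last weight is $O(z^{-1/2}(1+s))$, so it is integrable against the bound \eqref{rem}. In all the integrations by parts, the boundary terms vanish at the pole and are $O(z^{1/2}(1+s))$ at the neck. We integrate equation \eqref{lin} against this weight, and use equations \eqref{eigen} and \eqref{factor}. The integral $\int\psi\Phi P_0^{-2}dx$ that appears equals $-I_{1/2}+O(e^{11v/25})$, by equations \eqref{dI} and \eqref{rem}. The result is
\begin{equation}
\frac{dH}{dv}-\kappa H=\frac{3}{32}(-7-6y_1)\,I_{1/2}+O(e^{11v/25}).
\end{equation}
The coefficient of $I_{1/2}$ is positive because $y_1<-5/3$. Integrate backward from $v_0$, and use equation \eqref{lower} together with $3/8<11/25<\kappa$. For some $c_0>0$ and all sufficiently early times, we obtain
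\begin{equation}
H(v)\leq-c_0e^{3v/8}.
\end{equation}
On the other hand, $|H|\leq C_\beta\sup z^\beta|\sigma|$ for every $\beta<1/2$. Since $\sigma$ is bounded, the interpolation \eqref{interp} applies to it. Letting $\beta\to1/2$ and combining with part (ii), we arrive at equation \eqref{shearrate}. This completes the proof of theorem \ref{thm-hor}.

\begin{thebibliography}{99}
\bibitem{Damour} T. Damour, Phys. Rev. D \textbf{18}, 3598 (1978); in \emph{Proceedings of the Second Marcel Grossmann Meeting on General Relativity}, edited by R. Ruffini (North-Holland, Amsterdam, 1982), p. 587.
\bibitem{Price} R. H. Price and K. S. Thorne, Phys. Rev. D \textbf{33}, 915 (1986).
\bibitem{Parikh} M. Parikh and F. Wilczek, Phys. Rev. D \textbf{58}, 064011 (1998).
\bibitem{Brown} J. D. Brown and J. W. York, Phys. Rev. D \textbf{47}, 1407 (1993).
\bibitem{Donnay} L. Donnay and C. Marteau, ``Carrollian physics at the black hole horizon,'' arXiv:1903.09654.
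\bibitem{Chandra} V. Chandrasekaran, \'E. \'E. Flanagan, I. Shehzad and A. J. Speranza, ``Brown-York charges at null boundaries,'' arXiv:2109.11567.
\bibitem{Freidel} L. Freidel and P. Jai-akson, ``Carrollian hydrodynamics and symplectic structure on stretched horizons,'' arXiv:2211.06415; ``Geometry of Carrollian stretched horizons,'' arXiv:2406.06709.
\bibitem{Redondo} J. Redondo-Yuste and L. Lehner, ``Non-linear black hole dynamics and Carrollian fluids,'' arXiv:2212.06175.
\bibitem{Chen} Y. Chen and E. Teo, ``Black holes with bottle-shaped horizons,'' arXiv:1604.07527.
\bibitem{Li} L. Li and T. Wang, ``Membrane paradigm of the static black bottle,'' arXiv:1710.00744.
\bibitem{Arslanaliev} A. M. Arslanaliev and A. J. Nurmagambetov, ``Kerr black holes within the membrane paradigm,'' arXiv:2208.12001.
\bibitem{RT} I. Robinson and A. Trautman, Proc. R. Soc. Lond. A \textbf{265}, 463 (1962).
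\bibitem{Tod} K. P. Tod, Class. Quantum Grav. \textbf{6}, 1159 (1989).
\bibitem{Chrusciel} P. T. Chru\'sciel, Commun. Math. Phys. \textbf{137}, 289 (1991).
\bibitem{Bicak} J. Bi\v{c}\'ak and J. Podolsk\'y, Phys. Rev. D \textbf{55}, 1985 (1997).
\bibitem{Hoenselaers} C. Hoenselaers and Z. Perj\'es, Class. Quantum Grav. \textbf{10}, 375 (1993).
\bibitem{Podolsky} J. Podolsk\'y and O. Sv\'itek, ``Radiative spacetimes approaching the Vaidya metric,'' arXiv:gr-qc/0506016.
\bibitem{Freitas} G. Bernardi de Freitas and H. S. Reall, ``Algebraically special solutions in AdS/CFT,'' arXiv:1403.3537.
\bibitem{Bakas} I. Bakas and K. Skenderis, ``Non-equilibrium dynamics and AdS$_4$ Robinson-Trautman,'' arXiv:1404.4824.
\bibitem{Diaz} F. Diaz, S. H\"usn\"ugil, O. Labrin and L. Sanhueza, ``Gravitational memory beyond null infinity through finite-distance Carrollian screens,'' arXiv:2607.18675.
\bibitem{Guan} D. Guan, Pacific J. Math. \textbf{233}, 91 (2007).
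\bibitem{Szekelyhidi} G. Sz\'ekelyhidi, ``The Calabi functional on a ruled surface,'' arXiv:math/0703562.
\bibitem{Eidelman} S. D. Eidelman, \emph{Parabolic Systems} (North-Holland, Amsterdam, 1969).
\bibitem{Amann} H. Amann, J. Evol. Equ. \textbf{17}, 51 (2017).
\bibitem{Bernis} F. Bernis and A. Friedman, J. Differential Equations \textbf{83}, 179 (1990).
\end{thebibliography}

\end{document}
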